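# Entropy of transitive maps on Peano continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Peano continuum that is not a finite tree carries a mixing map with dense periodic points and any prescribed entropy in $(0,\infty]$. Entropy zero occurs exactly when the continuum has no free arc. This solves Baldwin's problem on the infimum of the entropies of transitive dendrite maps, and its extension to all Peano continua. On every Peano continuum without free arcs we also realize the invariant measures of an arbitrary aperiodic Cantor system, all with full support, by a mixing map with just one additional ergodic measure.

## 1. Introduction

Maps are continuous unless called Borel. A *Peano continuum* is a nondegenerate, compact, connected, locally connected metric space. It is a *dendrite* if it contains no circle. *Trees* are finite. An arc is *free* if its non-end points form an open set. We write $h(f)$ for topological entropy and $\mathcal M(f)$ for the space of invariant Borel probability measures. Put
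$$I(X)=\inf\{h(f): f\colon X\to X\text{ transitive}\}.$$

### Previous results

For a tree with $n$ end points, $I(X)\ge(\log 2)/n$ [ABLM]. For every other graph, $I(X)=0$ [ARR]. Extending Blokh's dichotomy for graphs [Bl], Dirbák, Snoha and Špitalský proved the following.

**Theorem 0** [DSS]. *Let $f$ be a transitive map of a continuum with a free arc. Either $f$ is conjugate to an irrational rotation of the circle, or $f$ has positive entropy, has dense periodic points, and is relatively mixing. In the second case $f$ is mixing if all its iterates are transitive.*

Baldwin [Ba] asked in 2001 whether $I(X)=0$ for every dendrite that is not a tree. The best results were these.

- Špitalský [S1] proved $I(X)=0$, using exact maps, for dendrites in which no subtree contains all free arcs, and for completely regular continua other than trees.
- Kwietniak, Oprocha and Tomaszewski [KOT] realized every entropy in $(0,\infty]$ by mixing maps of the Gehman dendrite.
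- Hoehn and Mouron [HM] and Špitalský [S2] showed that Blokh's dichotomy fails on certain dendrites without free arcs. Byszewski, Falniowski and Kwietniak [BFK] then found a transitive map of zero entropy on the Ważewski dendrite. It is not mixing, and its only invariant measure is a point mass.

Every Peano continuum admits an exact map [KV] and a mixing non-exact map [KKO], but these constructions give no upper bound on entropy. Karasová, Kowalewski and Oprocha [KKO] ask for the infimum of the entropy on a given Peano continuum.

### New results

**Theorem A.** *Let $X$ be a Peano continuum that is not a tree. For every $\alpha\in(0,\infty]$ there is a mixing map $f\colon X\to X$ with dense periodic points and $h(f)=\alpha$. Such a map exists for $\alpha=0$ if and only if $X$ has no free arc.*

**Theorem B.** *Let $X$ be a Peano continuum without free arcs, let $p\in X$, and let $S$ be a homeomorphism of a Cantor set $Z$ without periodic points. There are a mixing map $f\colon X\to X$ fixing $p$, an invariant Borel set $Z_0\subset Z$ of full measure for all $\nu\in\mathcal M(S)$, and a Borel injection $\iota\colon Z_0\to X\setminus\{p\}$ with $f\iota=\iota S$, such that*
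$$\mathcal M(f)=\{t\delta_p+(1-t)\iota_*\nu:\ 0\le t\le1,\ \nu\in\mathcal M(S)\}.$$
*The map $\nu\mapsto\iota_*\nu$ is continuous, and every $\iota_*\nu$ has full support. There is also a mixing map of $X$ whose only invariant measure is $\delta_p$.*

Together with Theorem 0 and [ABLM], these give the following classification.

**Corollary C.** *Let $X$ be a Peano continuum.*

1. *$I(X)>0$ if and only if $X$ is a tree.*
2. *$X$ admits a transitive map of zero entropy if and only if $X$ is a circle or has no free arc.*
3. *Each of the following holds if and only if $X$ has a free arc: all mixing maps have positive entropy; all mixing maps have dense periodic points; all transitive maps with dense periodic points have positive entropy.*

Theorem B and the Jewett–Krieger theorem give the next statement.

**Corollary D.** *Let $X$ be a Peano continuum without free arcs. Every ergodic automorphism of a nonatomic standard probability space is isomorphic to some $(X,\mu,f)$, where $f$ is topologically mixing, $\mu$ has full support, and the only other ergodic measure of $f$ is a point mass.*

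The point mass is unavoidable when $X$ has the fixed point property. The corollary applies to all dendrites with dense branch points, the Sierpiński gasket and carpet, the Menger continua, compact connected manifolds of dimension at least two, and the Hilbert cube.

The map of [S2] has positive entropy and a unique periodic point, and its nonatomic invariant measures are extensions of the dyadic adding machine. Corollary D gives, on each space just listed, a mixing zero-entropy map with a unique periodic point whose only nonatomic invariant measure is isomorphic to the adding machine.

We do not determine the positive number $I(X)$ for individual trees.

### Method

We cover $X$ by a dendrite $D$, one-to-one over a dense increasing union of trees, and construct maps that factor through $D$. Maps factoring through an interval were used in [KKO]. Nested nowhere dense subdendrites with trivial recurrence appear in [S2].

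Sections 4, 5 and 6 prove Theorem A when free arcs are, respectively, absent, present but not dense, and dense. The "only if" in Theorem A is Theorem 0.

## 2. Rapidly converging sequences

Fix a metric for the weak* topology.

**Lemma 1.** *Let $\varphi$ be a self-map of a compact metric space, $\mathcal U$ a finite open cover, and $\eta>0$. If $\varphi'$ is uniformly close enough to $\varphi$, then $h(\varphi',\mathcal U)<h(\varphi,\mathcal U)+\eta$, and $\mathcal M(\varphi')$ lies in the $\eta$-neighbourhood of $\mathcal M(\varphi)$.*

*Proof.* Choose $n$ and a subcover of $\bigvee_{i<n}\varphi^{-i}\mathcal U$ with fewer than $e^{n(h(\varphi,\mathcal U)+\eta)}$ members. Shrinking it to a closed cover shows that the same itineraries give a cover for all nearby $\varphi'$. Subadditivity gives the first claim. The second holds because a limit of invariant measures of maps converging to $\varphi$ is $\varphi$-invariant. ∎

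We shall construct sequences in which $\varphi_{k+1}$ can be taken arbitrarily close to $\varphi_k$. Using nested closed balls, we can make such a sequence converge to a map $\varphi$ lying in a neighbourhood of each $\varphi_k$ that is prescribed after $\varphi_k$ is known. Applying Lemma 1 to covers with mesh tending to zero, we always arrange:

- **(L1)** $h(\varphi)\le\liminf h(\varphi_k)$.
- **(L2)** $\mathcal M(\varphi)$ lies in the $1/k$-neighbourhood of $\mathcal M(\varphi_k)$ for every $k\ge1$.

## 3. A dendrite over $X$

Fix $p\in X$ and a convex (geodesic) metric $d$ on $X$ [Bi], scaled so that $\max d(p,\cdot)=1$. Put $T_0=\{p\}$. Let $T_1$ be either $\{p\}$ or a given tree in $X$ containing $p$. In a dendrite, $[x,y]$ denotes the arc from $x$ to $y$. Recall that dendrites are absolute retracts.

**Lemma 2.** *There are trees $T_2\subset T_3\subset\cdots$ in $X$ containing $T_1$, a dendrite $D$ with a convex metric $\rho$ containing $T=\bigcup T_m$ as a dense subset, and a surjection $g\colon D\to X$, such that:*

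1. *$g^{-1}(x)=\{x\}$ for every $x\in T$;*
2. *the nearest-point retractions $r_m\colon D\to T_m$ converge uniformly to the identity. In particular $[p,y]\subset T\cup\{y\}$ for every $y\in D$.*

*Proof.* Given $T_m$ with $m\ge1$, take a finite $4^{-m-1}$-dense subset of $X$. From each of its points in turn, follow a geodesic towards a nearest point of $T_m$, stop on first meeting the tree built so far, and add this arc. The result is $T_{m+1}$.

Along each added arc, $d(\cdot,T_m)$ decreases at unit speed. Hence for $y\in T_{m+1}$ the arc in $T_{m+1}$ from $y$ to $T_m$ has length $d(y,T_m)$. This is at most $4^{-m}$ if $m\ge2$.

Give $T_1$ any compatible length metric and the added arcs their $d$-lengths. Let $(D,\rho)$ be the completion of $T$ in the resulting path metric. It is a compact real tree, hence a dendrite, and (2) holds.

The maps $r_m\colon D\to T_m\subset X$ satisfy $d(r_m,r_{m+1})\le4^{-m}$ for $m\ge2$. They converge uniformly to a map $g$ which is the identity on $T$, and is therefore onto.

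Suppose $g(y)=x\in T_i$ with $i\ge2$, and put $y_m=r_m(y)$. For $m\ge i$,
$$d(y_m,y_{m+1})\le d(y_{m+1},T_m)\le d(y_{m+1},x),$$
so $d(y_m,x)\le2d(y_{m+1},x)$. Thus
$$d(y_m,x)\le2^{n-m}d(y_n,x)\le2^{n-m}\cdot2\cdot4^{-n}\longrightarrow0\qquad(n\to\infty).$$
So $y_m=x$ for all $m\ge i$, and $y=x$. ∎

By compactness, each neighbourhood in $D$ of a point $x\in T$ contains the $g$-preimage of a neighbourhood of $x$ in $X$. Consequently, *if an open set $O\subset X$ contains no free arc, then every $T_m$ is nowhere dense both in $O$ and in $g^{-1}(O)$.*

Call $\varphi\colon D\to D$ *admissible* if it is constant on the fibres of $g$, that is, if $\varphi=\pi g$ for a map $\pi\colon X\to D$. Uniform limits of admissible maps are admissible.

Put $f=g\pi$. Then $g\varphi=fg$ and $\pi f=\varphi\pi$. If $\varphi$ is onto, then so is $\pi$, and each of $f,\varphi$ is a factor of the other. Hence $h(f)=h(\varphi)$ and $\mathcal M(f)=g_*\mathcal M(\varphi)$. Moreover $f$ inherits mixing, transitivity of iterates, and density of periodic points. It therefore suffices to construct admissible maps.

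**Lemma 3.** *Let $A\subset X$ be compact with $A\cap T\subset\{p\}$. Let $u\colon A\to D$ be a map, with $u(p)=p$ if $p\in A$. Then $u$ has an extension $v\colon X\to D$ with $v(X\setminus A)\subset T$ and $v(T_{m+1})\subset T_m$ for all $m\ge0$.*

*Proof.* We may assume $p\in A$. Extend $u$ to $X$. For $0\le t\le1$ let $r_{m+t}(y)$ be the point a fraction $t$ of the way from $r_m(y)$ to $r_{m+1}(y)$, and put $r_\infty(y)=y$. Then $r_s(y)$ is continuous on $[0,\infty]\times D$ and lies in $[p,y]$.

For $m\ge1$ choose a map $\theta_m\colon X\setminus\{p\}\to[0,1]$ equal to $1$ on $A\setminus\{p\}$, and equal to $0$ on $T_m\setminus\{p\}$ and wherever $d(\cdot,A)\ge1/m$. The sum $s=\sum\theta_m$ is locally finite off $A$, and is lower semicontinuous and infinite on $A\setminus\{p\}$. So it is continuous into $[0,\infty]$. Also $s\le m$ on $T_{m+1}\setminus\{p\}$.

Put $v(x)=r_{s(x)}(u(x))$ and $v(p)=p$. Continuity at $p$ follows from $v(x)\in[p,u(x)]$. ∎

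**Lemma 4.** *Let $\pi,v\colon X\to D$ be maps and $A,Q\subset X$ compact sets. Suppose $\pi=v$ on $A\cap Q$ and $\rho(\pi,v)<\delta$ on $A$. There is a map $\pi'$ with $\pi'=v$ on $A$, $\pi'=\pi$ on $Q$, $\rho(\pi,\pi')<\delta$, and $\pi'(x)\in[\pi(x),v(x)]$ for all $x$.*

*Proof.* On $X\setminus(A\cap Q)$ take a Urysohn function $\theta$ equal to $1$ on $A$ and to $0$ on $Q\cup\{\rho(\pi,v)\ge\delta\}$. Let $\pi'(x)$ lie a fraction $\theta(x)$ of the way from $\pi(x)$ to $v(x)$. These arcs degenerate on $A\cap Q$, so $\pi'$ extends continuously there. ∎

The next lemma supplies a surjection without nontrivial recurrence.

**Lemma 5.** *Suppose $p$ has an open neighbourhood containing no free arc. There are a compact set $C\subset X$ with $C\cap T=\{p\}$ and an admissible map $\varphi_*$ such that, with $\hat C=g^{-1}(C)$:*

1. *$\varphi_*(T_{m+1})\subset T_m$ for all $m\ge0$;*
2. *every orbit reaches $p$, so $\mathcal M(\varphi_*)=\{\delta_p\}$;*
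3. *every $y\in D$ has a backward orbit $y=y_0,y_1,\dots$ with $y_n\in\hat C$ for $n\ge1$ and $y_n\to p$, uniformly in $y$.*

*Proof.* For $n\ge1$ put
$$D_n=\{y\in D:\ \tfrac1{n+1}\le d(g(y),p)\le\tfrac1n\}.$$
These nonempty compact sets cover $D\setminus\{p\}$ and converge to $p$. Since $T$ is meagre near $p$, there are pairwise disjoint Cantor sets $C_n\subset X\setminus T$ on which $d(\cdot,p)<1/(n+1)$.

Put $C=\{p\}\cup\bigcup C_n$. Map each $C_n$ onto $D_n$, and $p$ to $p$. Extend this map by Lemma 3 and precompose with $g$ to get $\varphi_*$. Then (1) holds.

The set $g(D_n)$ misses $C_j$ for $j\ge n$. So every orbit leaves $\hat C\setminus\{p\}$, then enters $T$, and then reaches $p$. Finally, each point of $D_n$ has a preimage in $g^{-1}(C_n)\subset\bigcup_{j>n}D_j$. This gives (3). ∎

## 4. Continua without free arcs

Assume $X$ has no free arc, and take $T_1=\{p\}$. Let $\mathcal N$ be the set of admissible $\varphi$ such that $\varphi=\varphi_*$ on $\hat C$ and $\varphi(T_{m+1})\subset T_m$ for all $m$. Put
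$$R=\{y\in D\setminus T:\ g^{-1}(g(y))=\{y\}\}.$$
The points with one-point fibres form a $G_\delta$ containing the dense set $T$, and $T$ is meagre. So $R$ is a dense $G_\delta$.

Call a compact set $Q\subset D$ *thin* if $\hat C\subset Q$ and $Q\cap T=\{p\}$. A thin set is nowhere dense. Hence every nonempty open set contains a Cantor set in $R\setminus Q$. Adding a compact subset of $R$ to a thin set leaves it thin.

**Lemma 6.** *Let $\varphi\in\mathcal N$, let $Q$ be thin, and let $A\subset R\setminus Q$ be compact. Let $u\colon A\to D$ satisfy $\rho(u,\varphi)<\delta$ on $A$. There is $\varphi'\in\mathcal N$ with $\rho(\varphi,\varphi')<\delta$, $\varphi'=u$ on $A$, and $\varphi'=\varphi$ on $Q$, such that every $\mu\in\mathcal M(\varphi')$ with $\mu(A)=0$ belongs to $\mathcal M(\varphi)$.*

*Proof.* Write $\varphi=\pi g$. The map $g$ embeds $A$ in $X\setminus(T\cup g(Q))$. Extend $u$ from $g(A)$ to $v\colon X\to D$ by Lemma 3. Apply Lemma 4 to $g(A)$ and $g(Q)$, and put $\varphi'=\pi'g$. Since the $T_m$ are convex in $D$, we have $\varphi'\in\mathcal N$.

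If $y\notin A$, then $v(g(y))\in T$, so $\varphi'(y)\in T\cup\{\varphi(y)\}$. Every point of $(\varphi')^{-1}(T)$ reaches $p$, so $(\varphi')^{-1}(T)\setminus\{p\}$ is $\mu$-null by Poincaré recurrence. Hence $\varphi'=\varphi$ $\mu$-almost everywhere. ∎

A *$\delta$-chain* of length $L$ is a sequence $x_0,\dots,x_L$ with $\rho(\varphi(x_i),x_{i+1})<\delta$ for all $i<L$. This is an open condition on the sequence.

**Lemma 7.** *For $\varphi\in\mathcal N$ and $\delta>0$ there is $L_0\ge1$ such that any two points are joined by $\delta$-chains of every length $L\ge L_0$.*

*Proof.* Jump into a $\delta$-dense tree $T_m$ and follow the orbit to $p$. Wait there as long as needed. Then jump to the backward orbit of the target given by Lemma 5(3), and follow it. ∎

**Lemma 8.** *Let $\varphi\in\mathcal N$, let $Q$ be thin, let $U,V\subset D$ be nonempty and open, and let $\delta>0$. There are $\varphi'\in\mathcal N$ and a compact $A\subset R\setminus Q$ with*
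$$\rho(\varphi,\varphi')<\delta,\qquad\varphi'|_Q=\varphi|_Q,\qquad\mathcal M(\varphi')\subset\mathcal M(\varphi),$$
*such that every map $\psi$ agreeing with $\varphi'$ on $A\cup\hat C$ satisfies $\psi^n(U)\cap V\ne\emptyset$ for all large $n$.*

*Proof.* By Lemma 7 there are nonempty open sets $U_0\subset U$, $U_1,\dots,U_L$, with $p\in U_L$, such that every choice of $x_i\in U_i$ is a $\delta$-chain. Take $y\in V\cap T$ and its backward orbit $(y_n)$ from Lemma 5. Put $y_\infty=p$. Choose $N\ge1$ with $y_n\in U_L$ for $n\ge N$.

For $0\le i<L$ and $N\le n\le\infty$, choose distinct points $a_{i,n}\in U_i\cap(R\setminus Q)$ with $a_{i,n}\to a_{i,\infty}$. Let $A$ be the set of these points. Apply Lemma 6 to
$$u(a_{i,n})=a_{i+1,n}\quad(i<L-1),\qquad u(a_{L-1,n})=y_n.$$
Then $\psi^{L+n}(a_{0,n})=y$ for all finite $n\ge N$. Every point of $A$ reaches $p$ under $\varphi'$, so $A$ is null for every measure in $\mathcal M(\varphi')$. ∎

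Fix a countable base $V_1,V_2,\dots$ of nonempty open subsets of $D$, and enumerate the ordered pairs of its members. The *$k$-th mixing step* consists of applying Lemma 8 to the $k$-th pair and adding $A$ to the current thin set $Q$. No later step changes the map on $Q$, so the limit is mixing.

Start from $\varphi_*$ and $Q=\hat C$, and perform only mixing steps. By (L2), the limit has $\delta_p$ as its only invariant measure. This proves the last sentence of Theorem B.

### Proof of Theorem A when $X$ has no free arc

Take a Cantor set $A\subset R\setminus\hat C$ and a homeomorphism $u$ of $A$ with entropy $\alpha\in[0,\infty]$. Apply Lemma 6 to $\varphi_*$, with $\delta$ large. Call the result $\varphi_0$, and put $Q=\hat C\cup A$.

At step $k$, use Lemma 7 to find a closed $\delta$-chain through $V_k$. Perturb it to a cycle of distinct points of $R\setminus Q$. Make it a periodic orbit by Lemma 6, and add it to $Q$. Then perform the $k$-th mixing step to get $\varphi_k$.

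An ergodic measure gives a forward invariant set mass $0$ or $1$. By Lemmas 6 and 8, the ergodic measures of $\varphi_k$ are therefore carried by periodic orbits or by the initial Cantor set. So $h(\varphi_k)=\alpha$.

The limit is mixing, has dense periodic points, and contains the initial Cantor system. By (L1) its entropy is $\alpha$. ∎

### Proof of Theorem B

We move the Cantor system on smaller and smaller towers, in the spirit of the Denjoy–Rees technique used in [BCL]. Krieger's marker lemma gives, for each $N$, a clopen set $B\subset Z$ such that $B,SB,\dots,S^{N-1}B$ are disjoint and $\bigcup_{|i|<N}S^iB=Z$. In particular,
$$\frac1{2N}\le\nu(B)\le\frac1N\qquad\text{for all }\nu\in\mathcal M(S).$$

Write $\mathcal K(\iota)=\{t\delta_p+(1-t)\iota_*\nu:0\le t\le1,\ \nu\in\mathcal M(S)\}$. We construct $\varphi_k\in\mathcal N$, increasing thin sets $Q_k$, and embeddings $\iota_k\colon Z\to R\setminus Q_k$ with
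$$\varphi_k\iota_k=\iota_kS,\qquad\mathcal M(\varphi_k)=\mathcal K(\iota_k).$$
For $k=0$, take $Q_0=\hat C$ and any embedding $\iota_0$ into $R\setminus Q_0$, and apply Lemma 6 as above. Put $N_0=1$.

*Inductive step.* Let $\delta>0$. By Lemma 7 there is $L\ge2$ such that any two points are joined by a $\delta$-chain for $\varphi_{k-1}$ of length $L$ with an intermediate point in $V_k$. Choose $N_k\ge2^{k+1}LN_{k-1}$ and a marker set $B$ for $N_k$. Put $W_k=\bigcup_{0<i<L}S^iB$. Then
$$\nu(W_k)\le\frac{2^{-k-1}}{N_{k-1}}\qquad\text{for all }\nu\in\mathcal M(S).\tag{1}$$

By compactness, $B$ splits into finitely many clopen sets $B'$ with the following property. There are nonempty open sets $U_1,\dots,U_{L-1}$, depending on $B'$, with one of them inside $V_k$, such that
$$\iota_{k-1}(z),\ x_1,\dots,x_{L-1},\ \iota_{k-1}(S^Lz)$$
is a $\delta$-chain for all $z\in B'$ and $x_i\in U_i$.

Let $\iota_k=\iota_{k-1}$ off $W_k$. On $S^iB'$, for $0<i<L$, let $\iota_k$ be an embedding into
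$$(U_i\cap R)\setminus(Q_{k-1}\cup\iota_{k-1}(Z)),$$
with all these images disjoint.

On $A=\iota_k(Z)$, the map $u=\iota_kS\iota_k^{-1}$ is $\delta$-close to $\varphi_{k-1}$. Let $\varphi'$ be given by Lemma 6, and let $\mu$ be an ergodic measure of $\varphi'$.

If $\mu(A)=1$, then $\mu\in\mathcal K(\iota_k)$. If $\mu(A)=0$, then $\mu\in\mathcal K(\iota_{k-1})$. But every $(\iota_{k-1})_*\nu$ gives $A$ mass at least $1-\nu(W_k)>0$, so in this case $\mu=\delta_p$. Thus $\mathcal M(\varphi')=\mathcal K(\iota_k)$.

Now apply Lemma 8 to the $k$-th pair and the thin set $Q_{k-1}\cup A$. This gives $\varphi_k$. Let $Q_k$ be the union of $Q_{k-1}$ and the compact set produced by that lemma.

*The limit.* The map $\varphi=\lim\varphi_k$ is mixing. Let $Z_0$ consist of those $z$ for which each $S^nz$, $n\in\mathbb Z$, lies in only finitely many $W_k$. By (1) and Borel–Cantelli, $Z_0$ has full measure for all $\nu$.

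For $z\in Z_0$ the sequence $\iota_k(z)$ is eventually constant. Its limit defines a Borel injection $\iota\colon Z_0\to R$ with $\varphi\iota=\iota S$. By (1),
$$\nu\{\iota\ne\iota_k\}\le\frac{2^{-k-1}}{N_k}.$$
So $(\iota_k)_*\nu\to\iota_*\nu$ in total variation, uniformly in $\nu$. Therefore $\nu\mapsto\iota_*\nu$ is continuous, $\mathcal K(\iota)$ is compact, and $\mathcal K(\iota_k)\to\mathcal K(\iota)$ in the Hausdorff metric. Now (L2) gives $\mathcal M(\varphi)=\mathcal K(\iota)$.

By construction $\nu(\iota_k^{-1}V_k)\ge1/(2N_k)$. Hence
$$\iota_*\nu(V_k)\ge\frac1{2N_k}-\frac{2^{-k-1}}{N_k}>0\qquad(k\ge1).$$
Since $g$ is injective on $R\cup\{p\}$, the maps $f$ and $g\iota$ satisfy Theorem B. ∎

## 5. Free arcs exist but are not dense

Assume $X$ has a free arc, and some nonempty open $O\subset X$ contains none. Fix $\alpha\in(0,\infty]$ and put $\lambda=e^\alpha$.

Let a tree be subdivided into at least two edges, each identified with an interval. A self-map $\psi$ is *Markov* if each edge splits into finitely many intervals, each mapped affinely onto an edge. Up to these identifications and the break points, $\psi$ is specified by a *scheme*. This is a self-map of the vertex set together with, for each edge, a nonconstant edge path joining the images of its ends. The matrix $M(e,e')$ counts how often the path of $e$ traverses $e'$.

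We use the following standard facts. If $M$ is primitive, then every arc is eventually mapped onto the whole tree, iterated preimages of vertices are dense, and $e^{h(\psi)}$ is the spectral radius of $M$. A Markov map stays Markov when its vertex set is enlarged to a finite forward invariant set, and primitivity is preserved.

Our starting map modifies the odometer on a binary tree; compare [HKO, Lemma 9.2].

**Lemma 9.** *Some tree $K_0\subset O$ has a Markov map with a fixed vertex, a primitive matrix, and entropy less than $\alpha$.*

*Proof.* A tree in $O$ has empty interior. So a new arc can be attached inside any of its edges: follow a geodesic from a nearby point until it meets the tree. Thus $O$ contains a full binary tree of any depth $n\ge2$.

Label its edges of level $j$ as $e_{j,i}$, $i\in\mathbb Z/2^j$, with $e_{j+1,i}$ attached to the outer end of $e_{j,i}$. Start from the automorphism $e_{j,i}\mapsto e_{j,i+1}$, which fixes the root. Change the paths of the edges $e_{j,-1}$ as follows.

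- For $j<n$, traverse $e_{j,0}$, and then go out and back along $e_{j+1,0}$.
- For $j=n$, go from the inner end of $e_{n,0}$ to the root, go out and back along $e_{1,1}$, return, and traverse $e_{n,0}$.

The matrix is irreducible. It is primitive because both $e_{n,-1}\to e_{1,1}$ and $e_{n,-1}\to e_{1,0}\to e_{1,1}$ occur.

Take $1<\beta<\min(\lambda,2)$ and $a=2/(\beta-1)$. Put $\ell(e_{j,i})=a^{n-j}$ for $j<n$, and $\ell(e_{n,i})=\beta^i$ for $0\le i<2^n$. Then $M\ell\le\beta\ell$ provided $1+2na^n\le\beta^{2^n}$, which holds for large $n$. ∎

Apply Section 3 with $T_1=K_0$ and with $p$ the fixed vertex. A *stage* is a pair $(\varphi,K)$, where $\varphi$ is admissible and $K\subset T$ is a tree containing $p$, such that:

- **(S1)** $\varphi=\varphi_*$ on $\hat C$, and $\varphi(y)\in T\cup\{\varphi_*(y)\}$ for every $y$.
- **(S2)** For every large $m$, $\varphi(T_m)\subset T_m$ and $\varphi^n(T_m)\subset K$ for some $n$.
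- **(S3)** $\varphi|_K$ is a Markov self-map of $K$ with a primitive matrix, and $p$ is a vertex.

For a stage, $h(\varphi)=h(\varphi|_K)$. Indeed, an ergodic measure carried by $T$ is carried by $K$. One vanishing on $T$ would be $\varphi_*$-invariant by (S1), contrary to Lemma 5(2).

**Lemma 10.** *Let an admissible $\varphi$ satisfy (S1) and (S2), where $K=\{p\}$ is allowed. Let $H\supset K$ be a tree in $T$. Let $\psi\colon H\to H$ fix $p$ and satisfy $\rho(\psi,\varphi)<\delta$ on $H$. Then $\psi$ has an admissible extension $\varphi'$ with $\rho(\varphi,\varphi')<\delta$ which satisfies (S1), and satisfies (S2) with $H$ in place of $K$.*

*Proof.* Write $\varphi=\pi g$, extend $\psi$ to $v\colon X\to H$, and apply Lemma 4 with $A=H$ and $Q=C$. Then
$$\varphi'(y)\in H\cup[p,\varphi(y)],$$
which gives (S1). For large $m$ we have $H\subset T_m$, and each $\varphi^j(T_m)$ is connected and contains $p$. Hence $\varphi'$ maps $H\cup\varphi^j(T_m)$ into $H\cup\varphi^{j+1}(T_m)$. This gives (S2). ∎

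Applying Lemma 10 to $\varphi_*$ and the map of Lemma 9 gives a stage $(\varphi_0,K_0)$ with $h(\varphi_0)<\alpha$.

**Lemma 11.** *Let $(\varphi,K)$ be a stage, let $e^{h(\varphi)}<\beta<\lambda$, let $V\subset D$ be nonempty and open, and let $\delta>0$. There is a stage $(\varphi',K')$ with*
$$\rho(\varphi,\varphi')<\delta,\qquad K'\supset K,\qquad K'\cap V\ne\emptyset,\qquad\beta\le e^{h(\varphi')}<\lambda.$$

*Proof.* Let $U$ be an open ball about $p$ in $D$ with $g(U)\subset O$ and $U\cup\varphi(U)\subset B(p,\delta/2)$.

If $V$ meets $K$, put $z=p$. Otherwise Lemma 5(3) and the density of $T$ give $z\in U\cap T$ whose orbit enters $V$. It does so without first meeting $K$, since $K$ is invariant.

Take $H=T_m\supset K\cup\{z\}$ as in (S2). Choose $\varepsilon<\delta/2$ with $B(p,\varepsilon)\subset U$. If $V$ misses $K$, take $\varepsilon$ so small that every map $H\setminus K\to H$ within $\varepsilon$ of $\varphi$ still carries $z$ into $V$ without meeting $K$.

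*Step 1: a scheme on $H$.* There is a scheme on $H$ with these properties.

- (a) The points $z$ and $p$ are vertices, and $p$ is fixed. Each edge $e$ has diameter less than $\varepsilon$, and so does the union of $\varphi(e)$ with the path of $e$.
- (b) $K$ is an invariant union of edges, with a primitive matrix of spectral radius $e^{h(\varphi)}$. Some edge $e_*\subset K$ not containing $p$ has an end mapped to $p$.
- (c) There is no cycle of transitions among edges outside $K$.

On $K$, conjugate $\varphi$ by a homeomorphism close to the identity and fixing the vertices, so that the finitely many points where $H\setminus K$ is attached become iterated preimages of vertices. Then add all preimages of vertices up to a high order. This gives (b), because $p$ has a preimage in $K\setminus\{p\}$.

By (S2), for some $n$ the trees $H_j=\varphi^{n-j}(H)$ satisfy
$$K=H_0\subset\dots\subset H_n=H,\qquad\varphi(H_j)\subset H_{j-1}\quad(j\ge1).$$
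Subdivide $H\setminus K$ finely, making $z$ a vertex and each $H_j$ a union of edges. Send a vertex $x\in H_j\setminus H_{j-1}$ to a vertex of $H_{j-1}$ near $\varphi(x)$. Give each edge outside $K$ the arc joining the images of its ends. If these coincide, go out and back along an adjacent edge of the relevant $H_{j-1}$. This gives (a) and (c).

*Step 2: lengths.* The matrix $M$ of this scheme has spectral radius less than $\beta$, and every edge leads to $e_*$. Hence
$$\ell=\sum_{k\ge0}\beta^{-k-1}M^k\mathbf 1_{e_*}$$
is positive and satisfies $M\ell=\beta\ell-\mathbf 1_{e_*}$.

Regard $H$ as an abstract metric tree with edge lengths $\ell$. Realize the scheme by a Markov map $\psi$ of constant slope on each edge. The slope is $\beta$ off $e_*$.

The path of each edge of $K$ at $p$ begins with an edge of $K$ at $p$. There are finitely many such edges, so there is a periodic sequence $e_0,e_1,\dots$ of them in which the path of $e_{j+1}$ begins with $e_j$.

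Let $a_j\in e_j$ be at length $\beta^{-j}\ell(e_0)$ from $p$. Then $a_0$ is a vertex and $\psi(a_{j+1})=a_j$. For some $j_0\ge1$, the points $a_j$ with $j\ge j_0$ are distinct interior points of edges.

*Step 3: a long delay.* For $N>j_0$, make $a_1,\dots,a_N$ vertices. Attach a new edge $L_j$ at $a_j$ for $j_0\le j\le N$, obtaining a tree $H'$. Map $L_{j+1}$ onto $L_j$. Map $L_{j_0}$ onto the path going from $a_{j_0-1}$ to $p$ and then to $z$. If this path has length $c$, put $\ell(L_j)=c\beta^{-(j-j_0+1)}$.

Let $\omega$ be the loop from $p$ to the free end of $L_N$ and back. Its length tends to zero as $N\to\infty$. Choose $N$ with
$$\ell(\omega)<(\lambda-\beta)\ell(e_*).$$
Add $\lceil1/\ell(\omega)\rceil$ copies of $\omega$ to the path of $e_*$, at an end mapped to $p$. Their total length lies in $[1,1+\ell(\omega))$. The resulting Markov map $\psi'$ of $H'$ therefore has a matrix satisfying
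$$\beta\ell\le M'\ell<\lambda\ell.\tag{2}$$

Let $K'=\bigcup_n(\psi')^n(K)$. This is an invariant tree containing $z$ and all the $L_j$. Every edge leads to $K$, and all transitions of $\psi|_K$ persist. So the matrix on $K'$ is primitive. By (2), its spectral radius lies in $[\beta,\lambda)$. By (c), an iterate of $\psi'$ maps $H'$ into $K'$.

*Step 4: placing $H'$ in $T$.* The tree $H$ is nowhere dense in $U$. Joining nearby points of $T\setminus H$ to $H$ shows that every subarc of an edge at $p$ has arbitrarily short arcs of $T$ attached to it.

The identifications of the edges of Step 1 with intervals are at our disposal. So we may realize the $L_j$ as such arcs inside $B(p,\varepsilon)$.

By (a), $\psi'$ is within $\varepsilon$ of $\varphi$ on $H\setminus e_*$, and within $2\varepsilon$ on $e_*$. On the $L_j$, both maps take values in $B(p,\delta/2)$. Lemma 10 now gives the stage $(\varphi',K')$. By the choice of $z$ and $\varepsilon$, the tree $K'$ meets $V$. ∎

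### Proof of Theorem A in this case

Fix a countable base $(V_k)$ of $D$. Lemma 11 gives stages $(\varphi_k,K_k)$ such that $K_k$ meets $V_1,\dots,V_k$, with $h(\varphi_k)<\alpha$ and $h(\varphi_k)\to\alpha$. Besides (L1), we impose two open conditions on the limit at each stage.

First, there is $n\ge1$ divisible by $k!$ with $\varphi_k^n(V_i)\cap V_j\ne\emptyset$ for all $i,j\le k$. We keep these relations. Then every iterate of the limit $\varphi$ is transitive.

Second, fix an arc $J$ in the interior of an edge $e$ of $K_k$. By primitivity there are $n$ and pairwise disjoint arcs $J_1,\dots,J_s\subset J$ with
$$\varphi_k^n(J_i)=e,\qquad\frac{\log s}{n}>h(\varphi_k)-\frac1k.$$
To find them, take a subarc of $J$ mapped homeomorphically onto $e$ by an iterate. Pull back every second one of the $M^t(e,e)$ intervals of $e$ mapped onto $e$ in $t$ steps, for large $t$.

For $\varphi$ close to $\varphi_k$, the continuum $\varphi^n(J_i)$ contains points near both ends of $e$. Since $D$ is a dendrite, it contains $J$. Hence $h(\varphi)\ge(\log s)/n$.

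With (L1) this gives $h(\varphi)=\alpha$. The associated map of $X$ has entropy $\alpha$, and all its iterates are transitive. By Theorem 0 it is mixing and has dense periodic points. ∎

## 6. Free arcs are dense

Assume $X$ is not a tree and the union of its free arcs is dense. We construct a countable Markov map directly on $X$. The notation of the preceding sections is no longer used.

An *edge* is an open arc whose closure is an arc inside an open subset of $X$ homeomorphic to $(0,1)$. The complement of an edge has one or two components.

### 6.1. Main edges and blocks

**Case 1: some edge $J=(a,b)$ has connected complement $Y$.** The quotient $X/Y$ is a circle, oriented from $a$ to $b$ along $J$. Take a Denjoy homeomorphism $\Delta$ of this circle whose minimal Cantor set $P$ has a single orbit of gaps $L_i$, $i\in\mathbb Z$, with $\Delta(L_i)=L_{i-1}$. Arrange that the collapsed point is the initial end of $L_0$.

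Identify the circle, as a set, with $(a,b]$. This identification is continuous off $L_0$, and makes $P$ a Cantor set in $X$. The $L_i$ are the *main edges*. The Peano continuum $Y$ is the only *block*.

**Case 2: every edge separates $X$.** A *branch* is the union of an edge and one component of its complement. It is open and has one boundary point.

**Lemma 12.** *In Case 2 there are infinitely many pairwise disjoint branches.*

*Proof.* Suppose $W_1,\dots,W_k$ are branches with disjoint closures, and the Peano continuum $X_k=X\setminus\bigcup W_i$ is not a tree. This holds for $k=0$. We find another branch preserving these conditions.

Take a tree $\Gamma\subset X_k$ containing the boundary points of the $W_i$. No proper subcontinuum of a continuum contains all its non-cut points [Na, Chapter VI]. So $X_k$ has a non-cut point $x\notin\Gamma$. Enlarge $\Gamma$ to a tree $\Gamma'\subset X_k$ containing $x$.

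The set $X_k\setminus\Gamma'$ is nonempty and open in $X$, so it contains the closure of an edge. This edge determines a branch $W$ whose closure misses $\Gamma'\cup\bigcup W_i$.

If $X_k\setminus W$ is not a tree, take $W_{k+1}=W$. Otherwise $x$ is an end point of that tree, since it does not cut $X_k$. A short terminal segment at $x$ is then a branch, and removing it from $X_k$ leaves a space homeomorphic to $X_k$. Take this segment as $W_{k+1}$. ∎

In a convex metric, a branch of diameter greater than $\eta$ contains a ball of radius $\eta/2$. So the diameters of disjoint branches tend to zero.

After passing to a subsequence and shortening the edges, we get branches $L_i\cup E_i$, $i\ge0$, with disjoint closures converging to a point $p$ outside all those closures. Here $L_i=(a_i,b_i)$, and $E_i$ is the component of $X\setminus L_i$ containing $b_i$.

The $L_i$ are the *main edges*. The *blocks* are the $E_i$ and $Y=X\setminus\bigcup(L_i\cup E_i)$. They are nondegenerate retracts of $X$, hence Peano continua. Put $P=\{p\}$.

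### 6.2. Minor edges and regular paths

In both cases each block is the closure of its interior. Using a countable base, choose *minor edges* $J_1,J_2,\dots$ with $\operatorname{diam}J_k<2^{-k}$, whose closures are pairwise disjoint and lie in the interiors of blocks, and whose union is dense in each block.

From now on "edge" means a main or minor edge. The union of the edges is open and dense. Let $B$ be its complement. It contains $P$ and the ends of all edges.

In a block, every relative neighbourhood of a point of $B$ contains the closure of a minor edge. Otherwise a smaller neighbourhood would meet only finitely many minor edges and be covered by their closures. The point would then be an end of a minor edge $J$ and have a neighbourhood inside $\overline J$. This is impossible, since an edge can be prolonged at both ends.

A path $\gamma\colon[0,1]\to X$ with ends in $B$ is *regular* if:

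- for every edge $e$, each component of $\gamma^{-1}(e)$ is mapped homeomorphically onto $e$;
- these components, called *crossings*, have dense union in $[0,1]$.

By uniform continuity, a regular path crosses each edge finitely often.

**Lemma 13.** *Let $\gamma$ be a path in a block with ends in $B$, and let $\varepsilon>0$. There is a regular path in that block with the same ends whose image lies within $\varepsilon$ of the image of $\gamma$. There is also a regular path in the block with these ends that crosses every minor edge of the block.*

We call the second path a *tour*.

*Proof.* First *straighten* $\gamma$. On each component of the preimage of an edge, replace it by a constant if its two end values agree, and by a single crossing otherwise. This preserves continuity and does not enlarge the image.

Enumerate the rational parameter intervals. If the $j$-th is mapped into $B$, modify the path on a tiny subinterval of it. Insert there a straightened loop in the block that crosses a nearby minor edge, followed by the old piece of path. By local path connectedness, the change can be made smaller than $2^{-j}\varepsilon$.

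Existing crossings are never changed, and all other parameters are mapped into the closed set $B$. So the limit is regular.

For a tour, begin with a path onto the block and straighten it. It still visits the ends of all minor edges of the block. At one such visit for each of them, insert an out-and-back crossing. The result is continuous since $\operatorname{diam}J_k\to0$. Then proceed as before. ∎

### 6.3. A preliminary map

We define $F\colon X\to X$, constant on each block, that runs along a regular path $\gamma_i$ on $\overline{L_i}$.

In Case 1, off $L_1$ let $F$ be the quotient map followed by $\Delta$. Let $\gamma_1$ be a tour of $Y$ from $b$ to $a$, followed by a crossing of $L_0$.

In Case 2, put $F(Y)=F(E_0)=\{p\}$, and $F(E_i)=\{b_{i-1}\}$ for $i\ge1$. Let $\gamma_0$ be a tour of $Y$ based at $p$. For $i\ge1$, let $\gamma_i$ go in $Y$ from $p$ to $a_{i-1}$, cross $L_{i-1}$, and tour $E_{i-1}$, ending at $b_{i-1}$. Choose these paths with diameters tending to zero.

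In both cases $F$ is continuous and has the following properties.

- **(F1)** $F(B)\subset B$ and $h(F|_B)=0$. The block $Y$ and the initial ends of the main edges are mapped into $P$. The initial end of $L_0$ lies in $Y$.
- **(F2)** $\operatorname{diam}\gamma_i\to0$ as $|i|\to\infty$. The path $\gamma_i$ crosses $L_{i-1}$ once, if that edge exists, and crosses no other main edge. Every minor edge is crossed by some $\gamma_i$.
- **(F3)** At every point of $P$ there are arbitrarily small regular loops that cross each main edge at most twice, and for which $\gcd\{i+1:\ i>0,\ L_i\text{ is crossed}\}=1$.

For the entropy in (F1), note that $F(B)\subset P$ and $F|_P=\Delta|_P$ in Case 1. In Case 2 every point of $B$ reaches $p$.

For (F3) in Case 1, go out and back along a short arc with ends in $P$ containing infinitely many points of $P$. By minimality of irrational rotations, for every $n$ this arc contains a gap $L_i$ with $i>0$ divisible by $n$. In Case 2, travel in $Y$ and go out and back along $L_i$ and $L_{i+1}$, for large $i$.

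### 6.4. Adding small loops

Put $\lambda=e^\alpha$ if $\alpha<\infty$, and $\lambda=2$ otherwise. Choose $\beta>1$ and $\eta>0$ with $\beta+2\eta<\lambda$.

To each edge $e$ we assign a weight $\ell(e)>0$ and a regular loop $\omega_e$ based at the $F$-image of its initial end. If this point is in $P$, the loop is of the kind in (F3). Otherwise $e$ is a minor edge in some $E_i$ with $i\ge1$, and we take a small regular loop in $E_{i-1}$.

The *path of $e$* is $\omega_e$ if $e$ is minor, and is $\omega_e$ followed by $\gamma_i$ if $e=L_i$. Let $M(e,e')$ count its crossings of $e'$.

Put $\ell(L_i)=\beta^{-|i|}$. Choose the loops $\omega_{L_i}$ with diameters tending to zero, and so small that their crossings of main edges have total weight at most $\eta\ell(L_i)$.

Now treat $J_1,J_2,\dots$ in order. Only finitely many paths defined so far cross $J_k$. Choose $0<\ell(J_k)<2^{-k}$ such that
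$$M(e,J_k)\,\ell(J_k)\le2^{-k}\eta\,\ell(e)$$
for the corresponding edges $e$. Then choose $\omega_{J_k}$ of diameter less than $2^{-k}$, crossing none of $J_1,\dots,J_k$, and with crossings of main edges of total weight at most $\eta\ell(J_k)$. These choices give
$$M\ell\le(\beta+2\eta)\ell.\tag{3}$$

The transition graph is irreducible. Every edge leads to some $L_i$ with $i>0$, and hence to $L_0$. Conversely, $L_0$ leads to all minor edges of $Y$. Their loops shrink, so they cross $L_i$ for arbitrarily large positive $i$. By (F2), $L_0$ therefore leads to every edge.

The graph is aperiodic by (F3), since a crossing of $L_i$, $i>0$, by $\omega_{L_0}$ gives a cycle of length $i+1$.

### 6.5. Prescribing the entropy

Let $w(e)$ be the sum of $\lambda^{-n}$ over all walks of lengths $n\ge1$ in the transition graph from $e$ to $L_0$ with no intermediate visit to $L_0$. Since $\ell(L_0)=1$, induction on the maximal length of the walks, using (3), gives
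$$0<w(e)\le\frac{\beta+2\eta}{\lambda}\,\ell(e).$$
Thus $w(L_0)<1$ and $w(J_k)\to0$.

For $J_k\subset Y$, the loops $\omega_{J_k}$ are based at the start of the path of $L_0$, and their diameters tend to zero. Given integers $s_k\ge0$, we may therefore precede that path by the infinite concatenation of $s_k$ copies of each $\omega_{J_k}$. The new path is regular. This adds $\sum s_kw(J_k)$ to $w(L_0)$.

Let $c_n$ be the number of closed walks of length $n$ at $L_0$ in the new graph.

If $\alpha<\infty$, choose the $s_k$ greedily so that the new value of $w(L_0)$ is $1$. This is possible because $0<w(J_k)\to0$. The generating function $\Phi$ of first returns to $L_0$ then has $\Phi(1/\lambda)=1$. Since $\sum c_nt^n=1/(1-\Phi(t))$, we get
$$\limsup_{n\to\infty}\frac1n\log c_n=\alpha.\tag{4}$$

If $\alpha=\infty$, choose a walk of length $n_k\ge1$ from $J_k$ to $L_0$, and put $s_k=2k^{n_k}$. Then $c_{n_k}\ge2k^{n_k}$.

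### 6.6. Proof of Theorem A in this case

Identify each closed edge with $[0,1]$. Let $f=F$ on $B$, and on each edge let $f$ run along its path. Every path has at least two crossings. So we can parametrize it with each crossing affine and of length at most $1/2$.

The diameters of the paths tend to zero. Hence $f$ is a uniform limit of maps obtained by changing $F$ on finitely many edges, and is continuous.

*Mixing.* In each edge, the intervals corresponding to walks of length $n$ have dense union and lengths at most $2^{-n}$. Each is mapped by $f^n$ onto an edge. So every nonempty open set has an image containing an edge. By irreducibility and aperiodicity, $f^n(e)\supset e'$ for any two edges and all large $n$. Thus $f$ is mixing. By Theorem 0 its periodic points are dense.

*Lower bound.* There are $c_n$ disjoint open intervals in $L_0$ mapped homeomorphically onto $L_0$ by $f^n$. From any finite number of them we can select at least half with disjoint closures, obtaining a horseshoe. So $h(f)\ge\frac1n\log(c_n/2)$ whenever $c_n>0$. This gives $h(f)\ge\alpha$.

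*Upper bound.* Let $\alpha<\infty$. An ergodic measure carried by $B$ has zero entropy by (F1). Any other ergodic measure is carried by the points that never meet $B$. Such points are determined by their sequences of crossings. So the measure is isomorphic to an invariant measure of the Markov shift of the transition graph.

By Gurevich's variational principle [Gu], the entropy of an invariant probability measure of an irreducible countable Markov shift is at most the exponential growth rate of the closed walks at a vertex. By (4), $h(f)\le\alpha$.

This completes the proof of Theorem A. ∎

## 7. Mixing cannot be replaced by exactness

Recall that a map is *exact* if every nonempty open set is eventually mapped onto the whole space.

**Proposition E.** *Let $X$ be a disc with an arc attached at one end. Every exact map of $X$ has infinite entropy.*

*Proof.* Identify the arc with $J=[0,1]$, attached at $0$. Let $r\colon X\to J$ collapse the disc to $0$. If $f$ is exact, some $f^n$ maps the disc, and each of two disjoint subarcs of $J$, onto $X$.

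For $0<t<1$ the set $f^{-n}(t)$ separates the disc, so it is uncountable. Thus under $u=rf^{2n}|_J$ every point has at least two preimages, and every interior point has infinitely many.

Bobok [Bo] proved that an interval map has entropy at least $\log m$ if all points have at least two preimages and all but countably many have at least $m$. Hence $h(u)=\infty$.

An ergodic measure of $u$ with positive entropy gives zero mass to $u^{-1}(0)$. So $u=f^{2n}$ almost everywhere for that measure. Therefore $h(f)=\infty$. ∎

By Theorem A, the same space has mixing maps of every positive entropy.
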